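\documentclass{amsproc}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title{A direct proof of the holonomy classification of Lorentzian Weyl spaces with parallel spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The holonomy algebras of non-closed Lorentzian Weyl structures with a weighted parallel spinor were found by Dikarev and Galaev. A short proof of their theorem is given. It uses neither the classification of the holonomy algebras of Weyl connections nor Leistner's classification of Lorentzian holonomy algebras. These are replaced by one formula for the curvature and one identity for a Casimir operator.
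\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the holonomy of Lorentzian Weyl manifolds that carry a weighted parallel spinor. On a simply connected manifold, such a spinor amounts to an element of the spinor module annihilated by the holonomy algebra. For Levi-Civita connections, the algebras that annihilate a spinor were determined by Wang \cite{Wang} in Riemannian signature and by Leistner \cite{L01,L07} in Lorentzian signature.

Moroianu \cite{Mor} showed that in Riemannian signature a non-closed Weyl structure can have a parallel spinor of weight zero only in dimension 4. Other weights were considered by Buchholz \cite{Buch}. Meessen, Ort\'in and Palomo-Lozano \cite{MOP} studied the Lorentzian case for the weight that is related to the Einstein-Weyl equation. Dikarev and Galaev \cite[Th.~3]{DG} treated all weights and found two families of holonomy algebras.

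Their proof tests each entry of Dikarev's list \cite{Dik} of the holonomy algebras of Lorentzian Weyl connections. That list depends on the classifications of irreducible and weakly irreducible subalgebras of $\so(1,n+1)$ \cite{DO,BBI}, on the Merkulov-Schwachh\"ofer classification \cite{MS}, and on Leistner's theorem \cite{L07}, which is proved case by case.

We prove the theorem of Dikarev and Galaev without these results, by means of two observations. First, on bivectors orthogonal to the holonomy algebra the curvature is given by an explicit formula in the Faraday form. This produces the required elements of the algebra. Second, in the presence of a spinor the weak curvature tensors are eigenvectors of a Casimir operator with the largest possible eigenvalue. This replaces Leistner's theorem. The only classification that we cite is the classical Riemannian one. It enters at the very end, to realize a Berger subalgebra of $\so(n)$ by a Riemannian metric, as the statement of the theorem requires.

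Sections \ref{secW} and \ref{secS} fix the conventions and recall the Dirac current. The two observations are proved in Sections \ref{secR} and \ref{secP}. In Section \ref{secH} we state and prove the theorem. The statement printed in \cite{DG} needs three small adjustments: the weight has to be rescaled, two parity cases have to be interchanged, and one more weight occurs in dimension 3. They are explained in Sections \ref{secW} and \ref{secH}.

\section{Weighted parallel spinors}\label{secW}

Let $(M,c,\nabla)$ be a simply connected Weyl spin manifold of signature $(1,n+1)$, $n\geq1$. Thus $\nabla$ is a torsion-free connection preserving the conformal class $c$. We identify a tangent space with the Minkowski space $V=\Real^{1,n+1}$ with metric $(\cdot,\cdot)$. The holonomy algebra $\g$ lies in $\co(V)=\Real\id\oplus\so(V)$, and the structure is non-closed exactly when $\g\not\subset\so(V)$.

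Let $\Delta_{1,n+1}$ be the complex spinor module. Spinors of weight $w\in\Real$ are the sections of the bundle associated with the representation of $\Real_+\times\Spin(1,n+1)$ on $\Delta_{1,n+1}$ in which
\begin{equation}\label{weight}
\id\in\co(V)\quad\text{acts as multiplication by}\quad -\frac w4 .
\end{equation}
By the holonomy principle, the space of parallel spinors of weight $w$ is isomorphic to the subspace of $\Delta_{1,n+1}$ annihilated by $\g$.

The normalization \eqref{weight} is the one for which the formulas of \cite[Th.~3]{DG} hold. In that paper $\id$ is defined to act as $w$, but the proof uses $-2$ for the eigenvalue that equals $\frac12$ in (S2) below. This rescales the weight by $-4$. The normalization also agrees with \cite{MOP}, where the weight called $\dim M-4$ in \cite{DG} appears as $\frac14(4-\dim M)$. A reader who prefers $\id$ to act as $\sigma$ should put $w=-4\sigma$ throughout.

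We identify $\Lambda^2V$ with $\so(V)$ by $(X\wedge Y)Z=(X,Z)Y-(Y,Z)X$. The induced metric on $\so(V)$ is invariant and non-degenerate, and
$$\langle B,X\wedge Y\rangle=(BX,Y),\qquad [B,X\wedge Y]=BX\wedge Y+X\wedge BY .$$
A Witt basis $p,e_1,\dots,e_n,q$ consists of null vectors $p,q$ with $(p,q)=1$ and an orthonormal basis of $E=\{p,q\}^\perp=\Real^n$. The subalgebra $\co(1,n+1)_{\Real p}$ preserving the line $\Real p$ consists of the elements
$$(b,a,A,X)=b\id-a\,p\wedge q+A-p\wedge X,\qquad b,a\in\Real,\quad A\in\so(n),\quad X\in E .$$
Such an element multiplies $p$ by $b+a$. In the notation for subalgebras, $\Real^k$ stands for $p\wedge\Real^k$.

\section{Spinor modules}\label{secS}

Clifford multiplication satisfies $X\cdot X=-(X,X)$, and $X\wedge Y\in\so(V)$ acts on spinors as $\frac14(X\cdot Y-Y\cdot X)$. The module $\Delta_n$ has dimension $2^{[n/2]}$. We need three standard facts.

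\begin{itemize}
\item[(S1)] Non-zero vectors and non-zero decomposable bivectors of a Euclidean subspace of $V$ act invertibly on spinors. Indeed, their squares are negative scalars.

\item[(S2)] We have $\Delta_{1,n+1}=\ker p\oplus\ker q$, and $\ker p\cong\Delta_n$ as an $\so(n)$-module. The element $(0,1,0,0)$ acts as $\frac12$ on $\ker p$ and as $-\frac12$ on $\ker q$. For $0\ne x\in E$, the kernel of $p\wedge x$ is $\ker p$. All this follows from the relations $p\cdot p=q\cdot q=0$, $p\cdot q+q\cdot p=-2$ and the fact that $E$ anticommutes with $p$ and $q$.

\item[(S3)] As an $\so(n-1)$-module, $\Delta_n$ is $\Delta_{n-1}$ for odd $n$ and $\Delta_{n-1}\oplus\Delta_{n-1}$ for even $n$.
\end{itemize}

The next lemma describes the Dirac current of a spinor. It is well known, see \cite{L01,MOP}, and we include its proof.

\begin{lemma}\label{lemJ}
For each non-zero $\psi\in\Delta_{1,n+1}$ there is a non-zero vector $J\in V$ such that:
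\begin{itemize}
\item[1)] if $B\in\so(V)$ and $B\psi=s\psi$ with $s\in\Real$, then $BJ=2sJ$;
\item[2)] either $J$ is time-like, or $J$ is null and $J\cdot\psi=0$.
\end{itemize}
\end{lemma}

{\bf Proof.} Fix a unit time-like vector $e_0$. Choose a positive definite Hermitian product $(\cdot|\cdot)$ on spinors for which $e_0$ is self-adjoint and the vectors of $e_0^\perp$ are skew-adjoint. The adjoint of $X\in V$ is then $e_0\cdot X\cdot e_0$. Hence vectors are self-adjoint for the Hermitian form $\beta(\varphi,\chi)=(e_0\cdot\varphi|\chi)$, and $\beta$ is $\so(V)$-invariant. Define $J$ by $(J,X)=-\beta(X\cdot\psi,\psi)$. Under the assumption of 1), invariance gives $(J,BX)=-2s(J,X)$ for all $X$, which proves 1).

We have $J=|\psi|^2e_0+j$ with $j\perp e_0$. Let $X=e_0+e$, where $e\perp e_0$ is a unit vector. Then $e_0\cdot X\cdot e_0\cdot X=2e_0\cdot X$, so
$$|X\cdot\psi|^2=-2(J,X)=2\big(|\psi|^2-(j,e)\big).$$
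Thus $|j|\leq|\psi|^2$. In the case of equality we take $X=J/|\psi|^2$ and get $J\cdot\psi=0$. \qed

\section{Curvature tensors of Weyl connections}\label{secR}

For a subalgebra $\g\subset\co(V)$, let $\R(\g)$ be the space of linear maps $R:\Lambda^2V\to\g$ that satisfy the Bianchi identity $R(X,Y)Z+R(Y,Z)X+R(Z,X)Y=0$. One calls $\g$ a Berger algebra if the values of these maps span it. By the Ambrose-Singer theorem \cite{AS}, the holonomy algebra of a torsion-free connection is a Berger algebra.

For $R\in\R(\g)$, write the $\Real\id$-component of $R(B)$ as $\langle F,B\rangle\id$. We call $F\in\so(V)$ the Faraday form of $R$. If $\g$ is a Berger algebra not contained in $\so(V)$, then $F\neq0$ for some $R$. We write $B\perp\g$ if $B\in\so(V)$ is orthogonal to the $\so(V)$-components of all elements of $\g$.

The Faraday form measures the failure of the pair symmetry of $R$. This fact is the basic tool of \cite{Mor} and \cite{BM}. We use it in the following form.

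\begin{lemma}\label{lemR}
Each $R\in\R(\g)$ can be written as
\begin{equation}\label{dec}
R(B)=\langle F,B\rangle\id+\tfrac12[F,B]+C(B),\qquad C\in\R(\so(V)).
\end{equation}
If $B\perp\g$, then
\begin{equation}\label{key}
R(B)=\langle F,B\rangle\id+[F,B].
\end{equation}
\end{lemma}

{\bf Proof.} We have
$$[F,X\wedge Y]Z=(FX,Z)Y-(Y,Z)FX+(X,Z)FY-(FY,Z)X .$$
The cyclic sum of this expression is $-2$ times the cyclic sum of $(FX,Y)Z$. So the sum of the first two terms of \eqref{dec} satisfies the Bianchi identity, and hence so does the remainder $C$. By the usual pair symmetry, $C$ is a self-adjoint endomorphism of $\so(V)$, whereas $\ad F$ is skew-adjoint. If $B\perp\g$, then for every $B'$
$$0=\langle\tfrac12[F,B']+C(B'),B\rangle=\langle B',C(B)-\tfrac12[F,B]\rangle .$$
Thus $C(B)=\frac12[F,B]$. \qed

\section{Weak curvature tensors and spinors}\label{secP}

Let $\h\subset\so(n)$ be a subalgebra and $E=\Real^n$. The space $\PP(\h)$ of weak curvature tensors \cite{L07,Gal10} consists of the linear maps $P:E\to\h$ such that
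\begin{equation}\label{cyc}
(P(x)y,z)+(P(y)z,x)+(P(z)x,y)=0,\qquad x,y,z\in E .
\end{equation}

Leistner's theorem says that $\h$ is a Berger algebra whenever the values of such maps span it. Galaev \cite{Gal13} raised the problem of proving this directly. We do so for the algebras that annihilate a spinor. The last step of the proof, from a decomposable highest root vector to a curvature tensor, is taken from \cite{Gal10}. The operator $\Omega$ below is, up to normalization, the conformal weight operator of \cite{SW}. The idea that decomposable elements appear when a Casimir eigenvalue attains its bound goes back to Kostant \cite{Kos}.

\begin{prop}\label{propP}
Suppose that $\h\subset\so(n)$ annihilates a non-zero spinor $\varphi\in\Delta_n$ and is spanned by the values of the elements of $\PP(\h)$. Then $\h$ is a semisimple (possibly zero) Berger algebra.
\end{prop}

{\bf Proof.} Identify a map $P:E\to\h$ with $\sum_ie_i\otimes P(e_i)\in E\otimes\h$. Define two linear maps on $E\otimes\h$ by
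$$\mu(x\otimes A)=x\wedge A\in\Lambda^3E,\qquad \nu(x\otimes A)=Ax\in E .$$
Condition \eqref{cyc} means that $\mu(P)=0$. In the Clifford algebra, the product of $x$ and the bivector $A$ is $x\wedge A-Ax$. Since each $P(e_i)$ annihilates $\varphi$, we get $(\mu(P)-\nu(P))\cdot\varphi=0$. By (S1), every $P\in\PP(\h)$ therefore satisfies $\nu(P)=0$ as well.

Let $A_\alpha$ be an orthonormal basis of $\h$, and consider the operator $\Omega=-\sum_\alpha A_\alpha\otimes\ad A_\alpha$ on $E\otimes\h$. For $x,y\in E$ and $A,B\in\h$ we have
\begin{align*}
\langle x\wedge A,y\wedge B\rangle&=(x,y)\langle A,B\rangle-(Bx,Ay),\\
\langle\Omega(x\otimes A),y\otimes B\rangle&=-([A,B]x,y)=(Bx,Ay)-(Ax,By).
\end{align*}
Adding these equalities, we obtain
\begin{equation}\label{cas}
1-\Omega=\mu^*\mu+\nu^*\nu .
\end{equation}
So $\Omega$ is self-adjoint, its eigenvalues do not exceed $1$, and $\ker(1-\Omega)=\ker\mu\cap\ker\nu$. In particular, $\Omega P=P$ for all $P\in\PP(\h)$.

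The compact algebra $\h$ is the sum of its center $\mathfrak z$ and its simple ideals. The operator $\Omega$ preserves the corresponding summands of $E\otimes\h$ and vanishes on $E\otimes\mathfrak z$. Since the values of $\PP(\h)$ span $\h$, it follows that $\mathfrak z=0$ and that $\Omega$ has the eigenvalue $1$ on $E\otimes\f$ for each simple ideal $\f$.

Fix $\f$ and complexify. There is an irreducible $\f^\Co$-submodule $U\subset E^\Co$ such that $\Omega$ has the eigenvalue $1$ on $U\otimes\f^\Co$. Let $u\in U$ and $N\in\f^\Co$ be highest weight vectors, and let $\lambda$ be the weight of $u\otimes N$. On $U\otimes\f^\Co$, the operator $2\Omega$ differs by a constant from the Casimir operator $-\sum A_\alpha^2$ of $\f$. On an irreducible summand of highest weight $\lambda'$, the Casimir operator equals $|\lambda'+\rho|^2-|\rho|^2$, where $\rho$ is half the sum of the positive roots. This number is largest for $\lambda'=\lambda$: the difference $\lambda-\lambda'$ is a sum of positive roots, and so
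$$|\lambda+\rho|^2-|\lambda'+\rho|^2=(\lambda-\lambda',\lambda+\lambda'+2\rho)\geq0 .$$
Thus $u\otimes N$ is an eigenvector for the largest eigenvalue of $\Omega$ on $U\otimes\f^\Co$, and this eigenvalue is $1$. By \eqref{cas}, $u\wedge N=0$. Hence $N$ is decomposable and $N\wedge N=0$.

The last equality is the Bianchi identity for the non-zero map $(x,y)\mapsto(Nx,y)N$. The real and imaginary parts of this map lie in $\R(\f)$. The values of the elements of $\R(\f)$ therefore span a non-zero ideal of $\f$, which must be $\f$. This holds for each simple ideal, so $\h$ is a Berger algebra. \qed

\section{Weighted parallel spinors and holonomy}\label{secH}

We recall the classical result of Riemannian holonomy theory: \emph{every Berger subalgebra of $\so(n)$ is the holonomy algebra of an $n$-dimensional Riemannian manifold}. It combines Berger's classification with the theory of symmetric spaces and the existence of metrics with special holonomy, see \cite{Ber}, \cite[Ch.~10]{Besse}, \cite{Bry}.

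Suppose that such an algebra $\h$ annihilates a non-zero spinor, and take the manifold simply connected. The connected subgroup of $\Spin(n)$ with Lie algebra $\h$ fixes the spinor, so it does not contain $-1$ and maps isomorphically onto the holonomy group. The manifold is therefore spin and has a non-zero parallel spinor.

For a subalgebra $\h\subset\so(n)$, let $\Delta_n^\h$ be the space of spinors annihilated by $\h$.

\begin{theorem}[Dikarev and Galaev]\label{main}
Let $\g$ be the holonomy algebra of a simply connected non-closed Weyl spin manifold of signature $(1,n+1)$, $n\geq1$. A non-zero parallel spinor of weight $w$ exists if and only if, in a suitable Witt basis, one of the following holds:
\begin{itemize}
\item $\g=\g^{w,\h}=\Real\left(1,\frac w2,0,0\right)\oplus\h\ltimes\Real^n$;
\item $\g=\g^{\kk}=\Real(1,-1,0,0)\oplus\kk\ltimes\Real^{n-1}$, and either $w=-2$, or $n=1$ and $w=2$.
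\end{itemize}
Here each of $\h\subset\so(n)$ and $\kk\subset\so(n-1)$ is the holonomy algebra of a Riemannian spin manifold with a non-zero parallel spinor.

In the first case, the parallel spinors of weight $w$ form a space of dimension $\dim\Delta_n^\h$. In the second case, the dimension is $\dim\Delta_{n-1}^\kk$ for odd $n$ and $2\dim\Delta_{n-1}^\kk$ for even $n$.
\end{theorem}

{\bf Proof.} Suppose that $\g$ annihilates a spinor $\psi\ne0$ of weight $w$, and put $\kappa=\frac w2$.

\smallskip
\emph{Step 1. The null line.} Let $J$ be the vector from Lemma \ref{lemJ}. If $b\id+B\in\g$ with $B\in\so(V)$, then $B\psi=\frac w4b\psi$, and hence
\begin{equation}\label{BJ}
BJ=\kappa bJ .
\end{equation}

Assume that $J$ is time-like. Then $BJ\perp J$ forces $BJ=0$, so $J\wedge x\perp\g$ for all $x\in J^\perp$. For any $R\in\R(\g)$, formula \eqref{key} gives
$$R(J,x)=(FJ,x)\id+FJ\wedge x+J\wedge Fx\in\g .$$
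The $\so(V)$-component of this element annihilates $J$, and so does $FJ\wedge x$. Hence $J\wedge Fx=0$, that is, $Fx\in\Real J$ for all $x\in J^\perp$. Since $\dim J^\perp\geq2$, we can take a non-zero $x\in J^\perp$ orthogonal to $FJ$. Then $FJ\wedge x\in\g$ annihilates $\psi$, and $FJ=0$ by (S1). It follows that $F=0$ for every $R$, which is impossible for a non-closed structure.

Thus $J$ is null. Choose a Witt basis with $p=J$, so that $\psi\in\ker p$. By \eqref{BJ}, all elements of $\g$ have the form $(b,\kappa b,A,X)$. Let $\h\subset\so(n)$ be the projection of $\g$, and put
$$D=(1,\kappa,0,0),\qquad T=\{x\in E\mid p\wedge x\in\g\}.$$
Then
\begin{equation}\label{incl}
\g\subset\Real D\oplus\h\ltimes(p\wedge E).
\end{equation}
By (S2), both $D$ and $p\wedge E$ annihilate $\ker p$. Hence $\h\psi=0$, and by (S1) \emph{the algebra $\h$ contains no non-zero decomposable bivector}.

In Steps 2--4 we show that $\h$ is a semisimple Berger algebra and that one of the following holds:
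$$\text{(a) }T=E;\qquad\text{(b) }\dim T=n-1,\ \kappa=-1;\qquad\text{(c) }n=1,\ T=0,\ \kappa=1 .$$
If $n=\kappa=1$, then $\h=0$ and there is nothing to prove. We exclude this case until Step 5.

\smallskip
\emph{Step 2. Three values of the curvature.} Write the Faraday form of $R\in\R(\g)$ as
$$F=f\,p\wedge q+p\wedge\xi+q\wedge\eta+F_0,\qquad f\in\Real,\quad\xi,\eta\in E,\quad F_0\in\so(n).$$
For $x\in E$ we have $p\wedge x\perp\g$, so \eqref{key} gives
$$R(p,x)=(\eta,x)(1,1,0,0)+\eta\wedge x+p\wedge(F_0x-fx).$$
By \eqref{incl}, $(1-\kappa)\eta=0$ and $\eta\wedge x\in\h$. The latter means that $\eta\wedge x=0$ for all $x\in E$. Since $n\geq2$ or $\kappa\neq1$, we get $\eta=0$ and
\begin{equation}\label{R1}
R(p,x)=p\wedge(F_0x-fx).
\end{equation}
The Bianchi identity now gives
$$R(p,q)x=R(p,x)q-R(q,x)p=F_0x-fx-(1+\kappa)(\xi,x)p .$$
An element of the right-hand side of \eqref{incl} is determined by its action on $E$. Therefore
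\begin{equation}\label{R2}
R(p,q)=-fD+F_0+(1+\kappa)\,p\wedge\xi ,
\end{equation}
and in particular $F_0\in\h$. Finally, let $\h^\perp$ be the orthogonal complement of $\h$ in $\so(n)$. Each $B\in\h^\perp$ satisfies $B\perp\g$, so \eqref{key} gives
\begin{equation}\label{R3}
R(B)=[F_0,B]-p\wedge B\xi,\qquad B\in\h^\perp .
\end{equation}

\smallskip
\emph{Step 3. The case when $F_0\ne0$ for some $R$.} By \eqref{R3} and $F_0\in\h$, we have $[F_0,\h^\perp]\subset\h\cap\h^\perp=0$. The elements of $\h$ that commute with $\h^\perp$ form an ideal of $\so(n)=\h+\h^\perp$. This ideal is non-zero, and it is proper because it has no non-zero decomposable elements. Hence $n=4$, and the ideal is one summand of $\so(4)=\su(2)\oplus\su(2)$. The sum of two elements of equal length taken from different summands is decomposable. So $\h$ meets the other summand trivially, and $\h=\su(2)$. This is a simple Berger algebra, being the holonomy algebra of a K3 surface. Its non-zero elements have no real eigenvalues on $E$, so \eqref{R1} gives $T=E$.

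\smallskip
\emph{Step 4. The case when $F_0=0$ for all $R$.} For $R\in\R(\g)$ and $X\in V$, let $P(x)\in\h$ be the $\so(n)$-component of $R(X,x)$, $x\in E$. Since $Fx\in\Real p$, formula \eqref{dec} shows that $P(x)$ is the sum of $\frac12u\wedge x$ and the $\so(n)$-component of $C(X,x)$, where $u$ is the $E$-component of $FX$. The first summand satisfies \eqref{cyc} by inspection, and the second by the pair symmetry and the Bianchi identity for $C$. Hence $P\in\PP(\h)$. By \eqref{R2}, $R(p,q)$ has no $\so(n)$-component. Since $\g$ is a Berger algebra, the values of the maps $P$ span $\h$. By Proposition~\ref{propP}, $\h$ is a semisimple Berger algebra.

Now choose $R$ with $F\ne0$. If $f\ne0$, then $T=E$ by \eqref{R1}. If $f=0$, then $\xi\ne0$, and \eqref{R2} and \eqref{R3} give
$$(1+\kappa)\xi\in T,\qquad \h^\perp\xi\subset T .$$
A vector $y\in E$ is orthogonal to $\h^\perp\xi$ exactly when $\xi\wedge y\in\h$, that is, when $y\in\Real\xi$. Thus $\h^\perp\xi$ is the hyperplane $\xi^\perp\subset E$, and (a) or (b) holds.

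\smallskip
\emph{Step 5. The algebra $\g$.} The subspace $T\subset E$ is $\h$-invariant and has codimension at most one. So $\h$ annihilates $T^\perp$, and $\h E\subset T$. By \eqref{incl}, the second derived algebra of $\g$ then lies in $\h\ltimes(p\wedge T)$. It projects onto $\h$, because $\h$ is semisimple. Consequently $\h\subset\g$, and since $\g\not\subset\so(V)$,
$$\g=\Real(D+p\wedge Y)+\h+p\wedge T\qquad\text{for some }Y\in T^\perp .$$
If $Y\ne0$, then $\kappa=\pm1$. As $[D,p\wedge Y]=\kappa\,p\wedge Y$, conjugation by $\exp(\kappa^{-1}p\wedge Y)$ takes $D+p\wedge Y$ to $D$. It fixes $\h$ and $p\wedge T$. After a change of the Witt basis we may therefore assume that $Y=0$.

In case (a) we obtain $\g^{w,\h}$. In case (b) we obtain $\g^\kk$ with $w=-2$ and $\kk=\h\subset\so(T)$. Here $\kk$ is a Berger subalgebra of $\so(T)$, because by pair symmetry its curvature tensors vanish when an argument lies in $T^\perp$. By (S3), it annihilates a non-zero element of $\Delta_{n-1}$. In case (c) we have $w=2$ and $\g=\Real(1,1,0,0)$, which becomes $\g^\kk$ with $\kk=0$ when $p$ and $q$ are interchanged. The facts recalled before the theorem show that $\h$ and $\kk$ are holonomy algebras of the required kind.

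\smallskip
\emph{Step 6. The converse and the dimensions.} Let $\g$ and $w$ be as in the statement. Suppose first that $\g=\g^{w,\h}$, or that $\g=\g^\kk$ and $n\geq2$. Then $\g$ contains a non-zero element $p\wedge x$, so by (S2) the spinors annihilated by $\g$ lie in $\ker p\cong\Delta_n$. On this space $(1,\frac w2,0,0)$ and $p\wedge E$ act trivially. Thus the parallel spinors form the non-zero space $\Delta_n^\h$ or $\Delta_n^\kk$, respectively, and (S3) gives the dimension of the latter.

If $\g=\g^\kk$ and $n=1$, then the generator $(1,-1,0,0)$ acts on the lines $\ker p$ and $\ker q$ as $-\frac w4-\frac12$ and $-\frac w4+\frac12$. So the parallel spinors form a line for each of the weights $w=\pm2$. \qed

\medskip

The case $n=1$, $w=2$ of the second family is absent from \cite{DG}. The following example shows that it occurs.

\begin{ex}
On $\Real^3$ with coordinates $v,x,u$, let $g=2dvdu+e^{2ux}(dx)^2$. Define a torsion-free connection by
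$$\nabla_{\partial_u}\partial_u=-2x\,\partial_u,\qquad\nabla_{\partial_x}\partial_x=u\,\partial_x,$$
with all other derivatives of the coordinate fields equal to zero. Then $\nabla g=2x\,du\otimes g$, so $\nabla$ is a non-closed Weyl connection. The three coordinate directions and the vector field $\partial_v$ are parallel. Hence the holonomy algebra is $\Real(1,-1,0,0)$, and there are parallel spinors of both weights $-2$ and $2$.
\end{ex}

The remaining difference from the statement in \cite{DG} is that the even and odd cases of the last dimension formula are interchanged there. For instance, if $n=2$ and $\kk=0$, then the parallel spinors form the two-dimensional space $\ker p$, while $\dim\Delta_1=1$.

We end by comparing the two proofs. In \cite{DG}, all holonomy algebras of Lorentzian Weyl connections must be known before the spinor is considered. Here the spinor is used from the start. It supplies the null line and excludes decomposable elements from $\h$, after which \eqref{key} and the Bianchi identity determine $T$. It also makes the weak curvature tensors trace-free, so that \eqref{cas} applies. No distinction between irreducible, weakly irreducible and decomposable holonomy is needed, and neither is Wang's list.

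\end{document}
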